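\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kest}{\hat{k}}
\newcommand{\Lap}{\mathsf{Lap}}

\title{Optimal Locally Private Core Decomposition\\ via a Telescoping Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Henzinger, Li, Liu, Sricharan, and Zhu proved that all core numbers of an
$n$-vertex graph can be estimated under local edge differential privacy in $O(n)$ rounds,
with no multiplicative error and the optimal additive error $O(\eps^{-1}\log n)$. Their
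tool is a multidimensional sparse vector technique with secret noisy thresholds. We give an
elementary, self-contained proof of their theorem. In each round, a vertex computes an
exponential weight from its current degree, and leaves the graph with probability equal to
this weight divided by one plus the sum of its weights so far. The probability of its whole
history then telescopes to a fraction with at most three factors, from which privacy can be
read off. Accuracy follows from Markov's inequality. The proof uses no noise densities, no
composition theorem, and no secret state. It applies to arbitrary multidimensional threshold
queries, and also yields their $(2+\eta)$-approximation in $O(\log^2 n)$ rounds.
\end{abstract}

\section{Introduction}

The \emph{sparse vector technique} (SVT)~\cite{DNR09,DR14} finds the first query in a stream
that exceeds a threshold, while satisfying differential privacy~\cite{DMNS06} at a cost that
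does not grow with the stream. Graph algorithms often need one such test per vertex, with the
queries of each test depending on the answers of all the others. Dhulipala et
al.~\cite{DHL25}, building on~\cite{DLL23}, introduced the \emph{Multidimensional
AboveThreshold} (MAT) mechanism for this purpose. They applied it under \emph{local edge
differential privacy} (LEDP), where each vertex knows only its own edges and everything it
says is public.

This paper gives a simpler route to their main result. Throughout, graphs are simple and
undirected, and have $n\ge 2$ vertices.

\paragraph{$k$-Core Decomposition.}
The \emph{core number} $k(v)$ of a vertex $v$ is the largest minimum degree of a subgraph that
contains $v$. The task is to output an estimate $\kest(v)$ for every $v$. The first LEDP
algorithm~\cite{DLR22} had approximation factor $2+\eta$ and additive error
$O(\eps^{-1}\log^3 n)$. Factor $1$ with additive error $O(\eps^{-1}\log n)$, together with a
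matching lower bound, appears in~\cite{DHL25}. Henzinger, Safavi, and
Vadhan~\cite[Section~9]{HSV} later shortened the privacy analysis by deriving it from the
privacy of one-dimensional SVT and a concurrent parallel composition theorem for interactive
mechanisms. Theirs is the simplest earlier treatment that we know of.

\medskip
\emph{Our contributions.} We prove Theorem~1.1 of~\cite{DHL25}, in the following explicit
form, without appealing to any earlier result.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is an $\eps$-LEDP algorithm that runs for at most $2n$ rounds and,
for every $c>0$, with probability at least $1-n^{-c}$ satisfies
\[
 |\kest(v)-k(v)|\le 12(c+4)\,\eps^{-1}\ln n\qquad\text{for all vertices } v.
\]
\end{theorem}

The proof consists of Sections~\ref{sec:mat} and~\ref{sec:exact}; Table~\ref{tab:proofs}
compares it with the earlier ones. Changing only the schedule of thresholds gives Theorem~1.2
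of~\cite{DHL25} as well.

\begin{theorem}\label{thm:fast}
For every $\eps>0$ and constants $\eta,c>0$, there is an $O(\log^2 n)$-round $\eps$-LEDP
algorithm that, with probability at least $1-n^{-c}$, satisfies
$k(v)-\zeta\le\kest(v)\le(2+\eta)k(v)+\zeta$ for all $v$, where $\zeta=O(\eps^{-1}\log n)$.
\end{theorem}

\paragraph{Multidimensional AboveThreshold.}
The mechanism behind both theorems handles arbitrary adaptive queries, under the same
sensitivity condition as MAT and with the same order of error
(Theorems~\ref{thm:privacy} and~\ref{thm:accuracy}). On one coordinate, its answers are
distributed like those of SVT with Gumbel noise, a variant used by Chaturvedi, Nguyen, and
Nguyen~\cite{CNN23}. Our simplification comes from taking the conditional stopping
probabilities as the \emph{definition} of the mechanism, so that the noise never has to be
analyzed. Appendix~\ref{app:related} gives further credits. Appendix~\ref{app:laplace}, which
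is not needed elsewhere, gives a short proof for the original Laplace version of
MAT~\cite[Theorem~4.1]{DHL25}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{p{2.9cm}p{3.9cm}p{4.1cm}p{3.1cm}}
\toprule
\textbf{Step} & \cite{DHL25} & \cite{HSV} & \textbf{This paper}\\
\midrule
One threshold test & Conditioning and coupling of Laplace noise & Privacy theorem for SVT
 & Telescoping product\\[2pt]
Combining $n$ tests & Change of variables in a $2n$-dimensional integral
 & Concurrent parallel composition theorem & Chain rule\\[2pt]
Secret state & Noisy thresholds, simulated using~\cite{BNO08}
 & Noisy thresholds, in a model of stateful mechanisms & None\\
\bottomrule
\end{tabular}
\caption{Ingredients of the three privacy proofs for core decomposition.}
\label{tab:proofs}
\end{table}

\section{Technical Overview}

\paragraph{The mechanism.}
Suppose we want to stop at the first query $f_t$ that is noticeably positive. Give it the
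weight $w_t=e^{\beta f_t}$. A natural attempt is to stop at odds $w_t:1$. The probability of
surviving $r$ queries is then $\prod_{t\le r}(1+w_t)^{-1}$, and each of these $r$ factors
depends on the data. Instead, we stop at odds $w_t:W_{t-1}$, where $W_t=1+w_1+\dots+w_t$. The
survival probability becomes
\[
 \frac{W_0}{W_1}\cdot\frac{W_1}{W_2}\cdots\frac{W_{r-1}}{W_r}=\frac1{W_r}.
\]
However many terms a positive sum has, changing each by a factor of at most $e^{\beta}$
changes the sum by at most that factor. This gives privacy. The test is also accurate: it
rarely stops at a tiny weight, and it rarely survives a huge one.

\paragraph{Application to peeling.}
Each vertex uses this test to decide when its remaining degree has dropped below a public
threshold. Once a transcript is fixed, so are all the queries, and a single edge affects the
weights of only its two endpoints.

\section{Differential Privacy Background}

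Write $G\sim G'$ if two graphs on the same vertex set $V$ differ in exactly one edge. All our
algorithms have finitely many possible outputs, so the following form of the definition
suffices.

\begin{definition}
An algorithm $\mathcal M$ is \emph{$\eps$-edge differentially private} if
$\Pr[\mathcal M(G)=a]\le e^{\eps}\Pr[\mathcal M(G')=a]$ for all $G\sim G'$ and all outputs $a$.
\end{definition}

\subsection{Local Edge Differential Privacy (LEDP)}

We use the model of~\cite{DLR22,DHL25}.

\begin{definition}
An \emph{$\eps$-local randomizer} for $v$ is an $\eps$-edge differentially private algorithm
whose only input is the neighborhood $N(v)$. In each \emph{round} of a protocol, a curator
looks at the transcript so far and either halts or assigns local randomizers to some vertices.
These are run with fresh randomness, and the assignments and outputs are appended to the
transcript. The protocol is \emph{$\eps$-LEDP} if its whole transcript is $\eps$-edge
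differentially private. Its output is a function of the transcript.
\end{definition}

\section{A Telescoping Sparse Vector Technique}\label{sec:mat}

There are $d$ coordinates, all initially \emph{active}, and at most $R$ rounds. In round $t$,
an analyst who has seen all earlier answers either halts or submits a real-valued query
$f_{t,j}$ for each active coordinate $j$. The answer $\top$ (``above'') deactivates $j$, while
$\bot$ (``below'') keeps it active. We take all thresholds to be $0$, since they can be
subtracted from the queries. We also take the analyst to be deterministic, since its coins can
be fixed. Thus a sequence of answers determines all the queries.

Following~\cite{DHL25}, the queries have \emph{sensitivity} at most $D>0$ if, for all
$G\sim G'$ and along every sequence of answers,
\begin{equation}\label{eq:sens}
 \sum_{j=1}^d\delta_j\le D,\qquad\text{where }\delta_j=\max_t|f_{t,j}(G)-f_{t,j}(G')|.
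\end{equation}

\begin{algorithm}[ht]
\caption{Telescoping Multidimensional AboveThreshold}\label{alg:mat}
\textbf{Input:} Graph $G$, adaptive queries $f_{t,j}$ of sensitivity at most $D$, privacy
parameter $\eps$.
\begin{algorithmic}[1]
\STATE $\beta\gets\eps/(3D)$, and $W_{0,j}\gets1$ for all $j$
\FOR{each round $t$ and each active coordinate $j$}
 \STATE $w_{t,j}\gets\exp(\beta f_{t,j}(G))$ and $W_{t,j}\gets W_{t-1,j}+w_{t,j}$
 \STATE Using a fresh coin, answer $\top$ with probability $w_{t,j}/W_{t,j}$ and $\bot$ with
 probability $W_{t-1,j}/W_{t,j}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:privacy}
Algorithm~\ref{alg:mat} is $\eps$-edge differentially private.
\end{theorem}

\begin{proof}
Fix $G\sim G'$ and a sequence of answers $a$, and with it all the queries. By the chain rule,
the probability of $a$ on input $G$ is the product of the probabilities in Line~4. Let $P_j(G)$
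be the product of those belonging to coordinate $j$. If $j$ is queried $r$ times, this product
telescopes to
\[
 P_j(G)=\frac1{W_{r,j}}\quad\text{if $j$ never answers $\top$,}\qquad\qquad
 P_j(G)=\frac{w_{r,j}}{W_{r-1,j}\,W_{r,j}}\quad\text{otherwise.}
\]
Replacing $G$ by $G'$ multiplies each $w_{t,j}$, and hence each $W_{t,j}$, by a factor between
$e^{-\beta\delta_j}$ and $e^{\beta\delta_j}$. So $P_j(G)\le e^{3\beta\delta_j}P_j(G')$, and
\eqref{eq:sens} gives $\prod_jP_j(G)\le e^{\eps}\prod_jP_j(G')$.
\end{proof}

For $\Delta>0$, call an answer \emph{$\Delta$-wrong} if it is $\top$ although
$f_{t,j}(G)\le-\Delta$, or $\bot$ although $f_{t,j}(G)\ge\Delta$.

\begin{theorem}\label{thm:accuracy}
Algorithm~\ref{alg:mat} gives a $\Delta$-wrong answer with probability at most
$2dR\,e^{-\beta\Delta}$.
\end{theorem}

\begin{proof}
Fix $j$. Given the earlier rounds, $j$ answers $\top$ in round $t$ with probability at most
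$w_{t,j}$. So a wrong $\top$ occurs there with probability at most $e^{-\beta\Delta}$.

Next, let $X_0=1$, and let $X_t$ be $W_{t,j}$ if $j$ answers $\bot$ in round $t$, and $0$
otherwise. Condition on the rounds before $t$. If $j$ is not queried in round $t$, then
$X_t=0$. If it is, then $W_{t,j}$ is already determined, and $X_t$ has conditional mean
$W_{t,j}\cdot W_{t-1,j}/W_{t,j}=X_{t-1}$. Hence $\E X_t\le1$ for all $t$. A wrong $\bot$ in
round $t$ forces $X_t\ge e^{\beta\Delta}$, which by Markov's inequality has probability at most
$e^{-\beta\Delta}$. A union bound over $t$ and $j$ finishes the proof.
\end{proof}

\subsection{LEDP Implementation}

Let $\deg_S(v)=|N(v)\cap S|$. A \emph{peeling protocol} is Algorithm~\ref{alg:mat} with $D=2$
and one coordinate per vertex, run on the following queries. In each round, with $S$ the set of
active vertices, the curator announces a threshold $\kappa$ that depends only on earlier
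answers, and the query of $v\in S$ is $\kappa-\deg_S(v)$. The vertices that answer $\top$
\emph{leave} $S$ at the end of the round, and the others \emph{stay}.

\begin{lemma}\label{lem:peel}
A peeling protocol with at most $R$ rounds is $\eps$-LEDP. For $c>0$ and
$\Delta=6\eps^{-1}\ln(2Rn^{c+1})$, with probability at least $1-n^{-c}$, in every round and for
every $v\in S$,
\begin{equation}\label{eq:good}
 v\text{ leaves}\ \Longrightarrow\ \deg_S(v)<\kappa+\Delta,\qquad\qquad
 v\text{ stays}\ \Longrightarrow\ \deg_S(v)>\kappa-\Delta.
\end{equation}
\end{lemma}

\begin{proof}
A sequence of answers determines every $S$ and $\kappa$, and hence the transcript. Changing one
edge then changes only the queries of its two endpoints, each by at most $1$. So
\eqref{eq:sens} holds with $D=2$, and the transcript is private by Theorem~\ref{thm:privacy}.
Vertex $v$ can recompute all its weights from $N(v)$ and the public history, and changing one
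edge changes its two answer probabilities by a factor of at most $e^{2\beta}\le e^\eps$. Its
coin is therefore an $\eps$-local randomizer. Finally, \eqref{eq:good} says that no answer is
$\Delta$-wrong, so Theorem~\ref{thm:accuracy} applies with $d=n$ and $\beta=\eps/6$.
\end{proof}

\section{LEDP $k$-Core Decomposition}

\subsection{A Private Version of the Classical Algorithm}\label{sec:exact}

As in~\cite{DHL25}, we follow the peeling algorithm of Matula and Beck~\cite{MB83}: the
threshold goes up whenever a round removes nobody.

\begin{algorithm}[ht]
\caption{$\eps$-LEDP $k$-Core Decomposition}\label{alg:core}
\begin{algorithmic}[1]
\STATE $S\gets V$, $\ell\gets0$, and $\kest(v)\gets0$ for all $v$
\WHILE{$S\ne\emptyset$ and $\ell<n$}
 \STATE Run the next round of the peeling protocol with threshold $\kappa=\ell+\frac12$
 \STATE If no vertex left, set $\ell\gets\ell+1$ and then $\kest(v)\gets\ell$ for all $v\in S$
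\ENDWHILE
\RETURN $\kest$
\end{algorithmic}
\end{algorithm}

Thus $\kest(v)$ is the value of $\ell$ when $v$ leaves, or $n$ if it never leaves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every round removes a vertex or increments $\ell$, so there are at most $R=2n$ rounds. By
Lemma~\ref{lem:peel}, the algorithm is $\eps$-LEDP, and with probability at least $1-n^{-c}$ it
satisfies \eqref{eq:good} with $\Delta=6\eps^{-1}\ln(4n^{c+2})\le6(c+4)\eps^{-1}\ln n$. Assume
\eqref{eq:good} and fix $v$.

First, $k(v)>\kest(v)-\frac12-\Delta$. This is clear if $\kest(v)=0$. Otherwise, in the round
that raised $\ell$ to $\kest(v)$, the set $S$ contained $v$ and all its vertices stayed at
threshold $\kest(v)-\frac12$. So $S$ induces a subgraph of minimum degree greater than
$\kest(v)-\frac12-\Delta$.

Second, $k(v)<\kest(v)+\frac12+\Delta$. This is clear if $v$ never leaves. Otherwise, take a
subgraph $H$ that contains $v$ and has minimum degree $k(v)$, and consider the first round in
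which some vertex $u$ of $H$ leaves. At the start of that round, $S$ contains all vertices of
$H$ and $\ell\le\kest(v)$. Hence $k(v)\le\deg_S(u)<\kest(v)+\frac12+\Delta$.

So the integer $|\kest(v)-k(v)|$ is less than $\Delta+\frac12$. It is therefore $0$ if
$\Delta<\frac12$, and at most $2\Delta$ in every case.
\end{proof}

\subsection{Core Decomposition in Low Rounds}\label{sec:fast}

We now use geometrically growing thresholds, as in~\cite{DLR22,DHL25}. Let
$\lambda=\sqrt{1+\eta/2}$, $L=\lfloor\log_\lambda n\rfloor+1$, and $\kappa_i=\lambda^i/2$. Let
$m$ be the least index with $\kappa_m\ge n$. Run one peeling protocol in phases
$i=0,\dots,m-1$, where phase $i$ consists of $L$ rounds with threshold $\kappa_i$. If $v$ stays
through exactly $i$ whole phases, output $\kest(v)=\kappa_i$ when $i\ge1$, and $\kest(v)=0$ when
$i=0$.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
There are $R=mL=O(\log^2n)$ rounds. Lemma~\ref{lem:peel} gives privacy, and gives
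\eqref{eq:good} with $\Delta=O(\eps^{-1}\log n)$ and the required probability. Assume
\eqref{eq:good}, and let $v$ stay through exactly $i$ phases.

If $i=m$, then $\kest(v)>k(v)$. Otherwise $v$ leaves in phase $i$, and the argument with $H$
above gives $k(v)<\kappa_i+\Delta$. For $i=0$, this implies $k(v)\le2\Delta$, since $k(v)$ is an
integer. In all cases $\kest(v)\ge k(v)-2\Delta$.

For the upper bound we may assume $i\ge1$. Starting from $G$, repeatedly delete a vertex of
current degree at most $k(v)$, and let $B$ be the set of deleted vertices. What remains is
empty or has minimum degree greater than $k(v)$, so $v\in B$. Charge each edge meeting $B$ to
the endpoint deleted first. No vertex is charged more than $k(v)$ times, so for every set $S$,
\[
 \sum_{u\in S\cap B}\deg_S(u)\le2k(v)\,|S\cap B|.
\]
Suppose that $\kappa_{i-1}-\Delta>2\lambda k(v)$. In each round of phase $i-1$, a vertex that
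stays has $\deg_S>\kappa_{i-1}-\Delta>0$, so at most a $1/\lambda$ fraction of $S\cap B$ stays.
Since $\lambda^L>n$, no vertex of $B$ stays through this phase. But $v$ does, a contradiction.
Therefore $\kest(v)=\lambda\kappa_{i-1}\le2\lambda^2k(v)+\lambda\Delta=(2+\eta)k(v)+\lambda\Delta$.
\end{proof}

\begin{thebibliography}{DMNS06}\small

\bibitem[BE10]{BE10} L.~Barenboim and M.~Elkin. Sublogarithmic distributed MIS algorithm for
sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing}, 22, 2010.

\bibitem[BKV12]{BKV12} B.~Bahmani, R.~Kumar, and S.~Vassilvitskii. Densest subgraph in
streaming and MapReduce. \emph{PVLDB}, 5, 2012.

\bibitem[BNO08]{BNO08} A.~Beimel, K.~Nissim, and E.~Omri. Distributed private data analysis:
Simultaneously solving how and what. In \emph{CRYPTO}, 2008.

\bibitem[Cha82]{Cha82} M.~T. Chao. A general purpose unequal probability sampling plan.
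\emph{Biometrika}, 69, 1982.

\bibitem[CNN23]{CNN23} A.~Chaturvedi, H.~L. Nguyen, and T.~Nguyen. Streaming submodular
maximization with differential privacy. In \emph{ICML}, 2023. arXiv:2210.14315.

\bibitem[DHL+25]{DHL25} L.~Dhulipala, M.~Henzinger, G.~Z. Li, Q.~C. Liu, A.~R. Sricharan, and
L.~Zhu. Near-optimal differentially private graph algorithms via the Multidimensional
AboveThreshold mechanism. arXiv:2508.02182, 2025.

\bibitem[DLL23]{DLL23} L.~Dhulipala, G.~Z. Li, and Q.~C. Liu. Near-optimal differentially
private $k$-core decomposition. arXiv:2312.07706, 2023.

\bibitem[DLR+22]{DLR22} L.~Dhulipala, Q.~C. Liu, S.~Raskhodnikova, J.~Shi, J.~Shun, and S.~Yu.
Differential privacy from locally adjustable graph algorithms: $k$-core decomposition, low
out-degree ordering, and densest subgraphs. In \emph{FOCS}, 2022.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to
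sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[DNR+09]{DNR09} C.~Dwork, M.~Naor, O.~Reingold, G.~N. Rothblum, and S.~Vadhan. On the
complexity of differentially private data release: Efficient algorithms and hardness results.
In \emph{STOC}, 2009.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy.
\emph{Foundations and Trends in Theoretical Computer Science}, 9, 2014.

\bibitem[GLM19]{GLM19} M.~Ghaffari, S.~Lattanzi, and S.~Mitrovi\'c. Improved parallel
algorithms for density-based network clustering. In \emph{ICML}, 2019.

\bibitem[HSV26]{HSV} M.~Henzinger, R.~Safavi, and S.~Vadhan. Concurrent composition for
differentially private continual mechanisms. 2026. arXiv:2411.03299.

\bibitem[HSZ24]{HSZ24} M.~Henzinger, A.~R. Sricharan, and L.~Zhu. Tighter bounds for local
differentially private core decomposition and densest subgraph. arXiv:2402.18020, 2024.

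\bibitem[LSL17]{LSL17} M.~Lyu, D.~Su, and N.~Li. Understanding the sparse vector technique for
differential privacy. \emph{PVLDB}, 10, 2017.

\bibitem[MB83]{MB83} D.~W. Matula and L.~L. Beck. Smallest-last ordering and clustering and
graph coloring algorithms. \emph{Journal of the ACM}, 30, 1983.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In
\emph{FOCS}, 2007.

\end{thebibliography}

\appendix

\section{Related Work}\label{app:related}

The weights in Algorithm~\ref{alg:mat} are those of the exponential mechanism~\cite{MT07}, and
its coin is the replacement rule of weighted reservoir sampling~\cite{Cha82}, stopped at the
first replacement. If independent Gumbel noise of scale $1/\beta$ is added to the threshold and
to every query, then the threshold beats the first $t$ queries with probability $1/W_t$, by the
Gumbel-max identity. This is the link with~\cite{CNN23}, where that noise gives
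$(\eps,\delta)$-private maximization of decomposable submodular functions. We claim no novelty
for the one-coordinate distribution or its closed form. Splitting the probability of a
transcript into one factor per party is also standard, both in communication complexity and in
local privacy.

Henzinger, Sricharan, and Zhu~\cite{HSZ24} used continual counting to obtain a memoryless
protocol with additive error $O(\eps^{-1}\log^2n)$, and pointed to the stored threshold of SVT
as an obstacle to using it without memory. In~\cite{DHL25} that obstacle is handled by a
general simulation from~\cite{BNO08}. Algorithm~\ref{alg:core} is memoryless as written.

The two accuracy inequalities in Section~\ref{sec:exact} are the usual robustness argument for
peeling, found also in~\cite{DLL23,HSZ24,DHL25}. The geometric shrinking in
Section~\ref{sec:fast} is familiar from distributed and parallel
peeling~\cite{BE10,BKV12,GLM19}.

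\section{Privacy of the Laplace Version of MAT}\label{app:laplace}

In the setting of Section~\ref{sec:mat}, the mechanism of~\cite{DHL25} draws
$Z_j\sim\Lap(2D/\eps)$ once per coordinate and $\nu_{t,j}\sim\Lap(4D/\eps)$ once per query, all
independently. It answers $\top$ exactly when $f_{t,j}(G)+\nu_{t,j}\ge Z_j$. Factoring first, as
in Theorem~\ref{thm:privacy}, reduces its analysis to the one-variable shift of Lyu, Su, and
Li~\cite{LSL17}.

\begin{theorem}[{\cite[Theorem~4.1]{DHL25}}]
This mechanism is $\eps$-edge differentially private.
\end{theorem}

\begin{proof}
Fix $G\sim G'$ and a sequence of answers $a$, and with it all the queries. The mechanism outputs
$a$ exactly when every coordinate answers these fixed queries as $a$ prescribes. Different
coordinates use independent noise, so this has probability $\prod_jP_j(G)$, where
\[
 P_j(G)=\int_{\mathbb R}p(z)\prod_{t:\,a_{t,j}=\bot}\Pr[\nu<z-f_{t,j}(G)]
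 \prod_{t:\,a_{t,j}=\top}\Pr[\nu\ge z-f_{t,j}(G)]\,dz,
\]
$p$ is the density of $Z_j$, and $\nu\sim\Lap(4D/\eps)$. Replacing $(z,G)$ by $(z+\delta_j,G')$
raises each $z-f_{t,j}$ by an amount in $[0,2\delta_j]$, so no $\bot$-factor decreases. A shift
by $s$ changes the density of $\Lap(b)$, and hence its tail probabilities, by a factor of at
most $e^{|s|/b}$. Thus $p(z)$ and the $\top$-factor (there is at most one) each shrink by a
factor of at most $e^{\eps\delta_j/(2D)}$. Integrating gives
$P_j(G)\le e^{\eps\delta_j/D}P_j(G')$, and \eqref{eq:sens} completes the proof.
\end{proof}

\end{document}
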